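\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\D}{\mathcal{D}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\gr}{\mathrm{gr}\,}
\begin{document}
\begin{center}
{\large On the Monge-Amp\`ere equivalents of the sine-Gordon\\ and Tzitzeica equations}\\[10mm]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
Ferapontov and Nutku transformed the Monge-Amp\`ere equation of pseudospherical graphs into the sine-Gordon equation by means of conservation laws that vanish along the characteristics. We find all equations $u_{xx}u_{yy}-u_{xy}^2=-K^2(u_x,u_y)$, with $K$ analytic, that possess such a conservation law. No bound is placed on its differential order. There are exactly three families, which lead to a linear equation, the sine-Gordon equation and the Tzitzeica equation. They are also the only equations of this form that have a higher symmetry.

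\section{Introduction}

The Monge-Amp\`ere equation
\begin{equation}
u_{xx}u_{yy}-u_{xy}^2=-K^2(p,q),\qquad p=u_x,\quad q=u_y,
\label{ma}
\end{equation}
describes surfaces whose Gaussian curvature is a prescribed negative function of the normal. It is also the Legendre transform of Martin's equation \cite{martin} for one-dimensional gas flow with variable entropy. There $p$ is the pressure, $q$ the mass coordinate and $K$ the acoustic impedance.

For $K=1+p^2+q^2$, Ferapontov and Nutku \cite{fn} gave an explicit transformation of eq.(\ref{ma}) into the sine-Gordon equation. Their new independent variables are \emph{generalized flow functions}, that is, potentials of non-zero conservation laws (1-forms closed on all solutions) that vanish along one family of characteristics. A few other choices of $K$ are known to be integrable \cite{martin,ludford,gaffet,sr}. We shall determine every $K$ for which a flow function exists. The difficulty is that it may involve derivatives of arbitrarily high order.

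Throughout, $K>0$ is real analytic on a connected domain and all constructions are local. A \emph{differential function} is a smooth function on an open subset of a finite jet space of eq.(\ref{ma}). It may depend on $x,y,u$. The coefficients of conservation laws are functions of this kind. A \emph{higher symmetry} is a differential function that solves the linearized equation and is not a function of $x,y,u,p,q$ alone.

\medskip\noindent
{\bf Theorem.} {\it The following are equivalent.
\begin{enumerate}
\item[(a)] Eq.(\ref{ma}) has a generalized flow function.
\item[(b)] Eq.(\ref{ma}) has a higher symmetry.
\item[(c)] $K$ has one of the following forms:
\begin{enumerate}
\item[(i)] $K=\ell_1^2\,F(\ell_2/\ell_1)$, with $F$ arbitrary;
\item[(ii)] $K$ is a quadratic polynomial whose $3\times3$ matrix is non-singular;
\item[(iii)] $K=(\ell_1\ell_2\ell_3)^{2/3}$.
\end{enumerate}
\end{enumerate}
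Here the $\ell_j$ are linearly independent affine functions of $p,q$, constants being allowed. They are real, except that in (iii) two of them may be complex conjugate.

In the three cases the flow functions lead respectively to the linear equation (\ref{lin}), the sine-Gordon equation (\ref{sg}) in one of its real forms, and the Tzitzeica equation (\ref{tz}). In cases (ii) and (iii) the flow function along each family of characteristics is unique up to an affine change.}

\medskip
The three families are individually known, see Section 5. The new results are the completeness of the list at all orders and the uniqueness statement. Section 2 proves (b)$\Rightarrow$(a), Section 3 proves (c)$\Rightarrow$(b) and the last paragraph of the theorem, and Section 4 proves (a)$\Rightarrow$(c).

\section{Geometrical preliminaries}

Let $\xi,\eta$ be characteristic parameters on a solution, labelled so that
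\begin{equation}
p_\xi=Ky_\xi,\quad q_\xi=-Kx_\xi,\qquad p_\eta=-Ky_\eta,\quad q_\eta=Kx_\eta .
\label{char}
\end{equation}
With $r=(x,y,u)$ and $\nu=K^{-1/2}(p,q,-1)$ these relations become the Lelieuvre formulae $r_\xi=\nu_\xi\times\nu$, $r_\eta=\nu\times\nu_\eta$. Their compatibility condition is
\begin{equation}
\nu_{\xi\eta}=h\,\nu .
\label{moutard}
\end{equation}
The vector $\nu$ lies on the surface $S$ given by $Q(\nu)=1$, where $Q$ is homogeneous of degree two and $Q(p,q,-1)=K$. Conversely, every map into $S$ that satisfies eq.(\ref{moutard}) with $\Delta=\det(\nu,\nu_\xi,\nu_\eta)\ne0$ gives a solution of eq.(\ref{ma}). The three cases of the theorem say that $S$ is a cylinder, a central quadric, or the cubic $\ell_1\ell_2\ell_3=1$.

For vector fields $a,b$ tangent to $S$ we write
\[
\partial_ab=\nabla_ab-g(a,b)\,\nu,\qquad \omega(a,b)=\det(\nu,a,b),
\]
where $\partial$ is the flat derivative of $\mathbb R^3$. This is the centroaffine structure of $S$ \cite{ns}. The connection $\nabla$ is torsion-free and preserves $\omega$. The Gauss and Codazzi equations state that
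\begin{equation}
R(a,b)v=g(b,v)a-g(a,v)b,\qquad \nabla g\ \text{ is totally symmetric}.
\label{gc}
\end{equation}
Eq.(\ref{moutard}) means that $\nabla_\eta\nu_\xi=\nabla_\xi\nu_\eta=0$ and $h=-g(\nu_\xi,\nu_\eta)$.

In the coordinates $(p^1,p^2)=(p,q)$, with $f=\sqrt K$, we have $g=f^{-1}f_{ij}dp^idp^j$ and $\omega=-f^{-3}dp\wedge dq$. Eqs.(\ref{char}) give $u_{ij}=K(p^i_\xi p^j_\eta+p^j_\xi p^i_\eta)/(p_\xi q_\eta-q_\xi p_\eta)$. Hence, for every $K$,
\begin{equation}
\frac h\Delta=\frac12f_{ij}u_{ij}=-\frac12\frac{\delta\sqrt K}{\delta u}.
\label{mean}
\end{equation}

Put $v_j=\nabla_\xi^{j-1}\nu_\xi$, and let a tilde denote the exchange of $\xi$ and $\eta$. Since the Goursat problem is solvable, $r,\nu,v_j,\tilde v_j$ are independent variables, subject only to $\Delta\neq0$. Differential functions are exactly the functions of finitely many of them that are invariant under reparametrization of $\xi$ and of $\eta$. With $a=\nu_\eta$ we have
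\begin{equation}
\nabla_\xi a=0,\qquad\nabla_\eta v_1=0,\qquad
\nabla_\eta v_{j+1}=\nabla_\xi\nabla_\eta v_j+R(a,v_1)v_j .
\label{rec}
\end{equation}
In particular, the total derivative $D_\eta$ satisfies
\begin{equation}
D_\eta\,\omega(v_1,v_2)=g(v_1,v_1)\,\omega(v_1,a).
\label{curv}
\end{equation}

We call a function annihilated by $D_\eta$ an \emph{integral}. It cannot depend on the $\tilde v_j$, since otherwise its $\eta$-derivative would contain the next of these variables. The differential of a flow function is an invariant form $\rho\,d\xi$ in which $\rho\neq0$ is an integral. Invariance under scaling of $\xi$ gives
\begin{equation}
\sum_j j\,v_j\cdot\frac{\partial\rho}{\partial v_j}=\rho .
\label{euler}
\end{equation}
The substitution $\xi\leftrightarrow\eta$, $r\to-r$ exchanges the two families of characteristics, so it suffices to consider one of them.

The linearization of eq.(\ref{ma}) can be written as
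\begin{equation}
\partial_i\big(K^{-2}U^{ij}\partial_j\psi\big)=0,
\label{selfadj}
\end{equation}
where $U^{ij}$ is the cofactor matrix of $u_{ij}$. In characteristic parameters its principal part is a multiple of $\psi_{\xi\eta}$, and it has the solutions $p,q,1$. The equation for $w=K^{-1/2}\psi$ is therefore satisfied by the components of $\nu$. As $\Delta\ne0$, it must be
\begin{equation}
D_\xi D_\eta w=h\,w .
\label{sym}
\end{equation}

Now let $w$ be a higher symmetry. After exchanging $\xi$ and $\eta$ if necessary, there is a largest $n\ge1$ for which the covector $\Lambda=\partial w/\partial v_n$ does not vanish identically. The coefficient of $v_{n+1}$ in eq.(\ref{sym}) gives $\partial(D_\eta w)/\partial v_n=0$. By eqs.(\ref{rec}), $\nabla_\eta v_j$ involves only $a$ and the $v_i$ with $i<j$, so this condition is $\nabla_\eta\Lambda=0$.

Invariance of $w$ under $\xi\to\xi+\epsilon\xi^n$ at $\xi=0$ gives $\Lambda(v_1)=0$. Hence $\Lambda=\mu\,\omega(v_1,\cdot)$ with $D_\eta\mu=0$. A reparametrization that multiplies $v_1$ by $c$ multiplies $\Lambda$ by $c^{-n}$ and $\mu$ by $c^{-n-1}$. Thus $|\mu|^{-1/(n+1)}d\xi$ is the differential of a flow function. This proves (b)$\Rightarrow$(a).

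\section{The correspondence}

\subsection{Cylinders}

In case (i) we can write $\nu=n(s)+te$. Here $e$ is constant, $n(s)$ lies in a plane through the origin, and $\det(n,e,n')=1$, so that $n''=\Phi(s)n$. Eq.(\ref{moutard}) becomes $s_{\xi\eta}=0$, $h=\Phi s_\xi s_\eta$, $t_{\xi\eta}=ht$. The Lelieuvre formulae give $e\cdot r_\xi=s_\xi$ and $e\cdot r_\eta=-s_\eta$. Therefore $\xi=\frac12(s+e\cdot r)$ and $\eta=\frac12(s-e\cdot r)$ are flow functions, and
\begin{equation}
t_{\xi\eta}=\Phi(\xi+\eta)\,t .
\label{lin}
\end{equation}
The function $w=t_\xi-t_\eta$ solves eq.(\ref{sym}) and is a higher symmetry.

\subsection{Quadrics}

In case (ii), $Q$ is a quadratic form with $G=\det Q\neq0$. Then $g$ is the restriction of $Q$, it is parallel, and its determinant in a unimodular frame is $G$. So $g(v_1,v_1)$ is an integral, and we have the flow function
\[
d\xi=\tfrac12\big|f^{-1}f_{ij}\vartheta^i\vartheta^j\big|^{1/2},\qquad
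\vartheta=(dp+K\,dy,\ dq-K\,dx).
\]
Changing the sign of $K$ in $\vartheta$ gives $d\eta$.

In these variables $g(v_1,v_1)=\epsilon=\pm1$, $g(a,a)=\tilde\epsilon=\pm1$ and $g(v_1,v_2)=0$. Put $\kappa=\omega(v_1,v_2)$. Eq.(\ref{curv}) and the orthogonality of $v_2$ to $v_1$ give
\begin{equation}
\kappa_\eta=\epsilon\Delta,\quad \Delta_\xi=\epsilon\kappa h,\quad
h_\xi=-\epsilon G\kappa\Delta,\quad h^2+G\Delta^2=\epsilon\tilde\epsilon .
\label{quad}
\end{equation}
Hence $\kappa_{\xi\eta}=h\kappa$, and $\kappa$ is a higher symmetry. The function $z=h-\sqrt{-G}\,\Delta$ satisfies $z_\xi=-\epsilon\sqrt{-G}\,\kappa z$, so
\begin{equation}
(\ln z)_{\xi\eta}=\tfrac12\left(z-\epsilon\tilde\epsilon\,z^{-1}\right).
\label{sg}
\end{equation}
For $G<0$ this is the sinh- or cosh-Gordon equation. For $G>0$ we have $\epsilon\tilde\epsilon=1$ and $z=e^{i\phi}$, and by eq.(\ref{mean})
\[
\phi_{\xi\eta}=\sin\phi,\qquad
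\cot\phi=\frac1{2\sqrt G}\,\frac{\delta\sqrt K}{\delta u}.
\]
For $K=1+p^2+q^2$ this is the formula of \cite{fn}.

\subsection{Cubics}

In case (iii) take the real factors to be positive, and in the complex case let $\ell_2=\overline{\ell_1}$. Put
\begin{equation}
\ell_j(\nu)=\exp(\zeta^js+\zeta^{2j}t),\qquad \zeta=e^{2\pi i/3}.
\label{st}
\end{equation}
Then $t=\bar s$ if all the factors are real, and $s,t$ are real otherwise. For $A=s_\xi$, $B=t_\xi$, $\tilde A=s_\eta$, $\tilde B=t_\eta$, eq.(\ref{moutard}) reads
\begin{equation}
A_\eta=\tilde A_\xi=-B\tilde B,\qquad B_\eta=\tilde B_\xi=-A\tilde A,\qquad h=A\tilde B+B\tilde A .
\label{AB}
\end{equation}
It follows that $(AB_\xi-BA_\xi)_\eta=A^2B\tilde B-AB^2\tilde A$, so
\[
I=AB_\xi-BA_\xi+\tfrac13(A^3-B^3)
\]
is an integral. It is real or purely imaginary, and $I\,d\xi^3$ is invariant. Thus $|I|^{1/3}d\xi$ defines a flow function. We scale and orient the two flow functions so that $I,\tilde I$ are constants with $I\tilde I=-3$.

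The condition $I_\xi=0$ says that there is a real function $\sigma$ with
\[
A_{\xi\xi}+BB_\xi=\sigma A,\qquad B_{\xi\xi}+AA_\xi=\sigma B .
\]
Differentiating the first relation with the help of eqs.(\ref{AB}) gives $\sigma_\eta=\tilde AB_\xi+\tilde BA_\xi$. For $w=\sigma-AB$ we find
\[
w_\eta=\tilde A(B_\xi+A^2)+\tilde B(A_\xi+B^2),\qquad w_{\xi\eta}=hw .
\]
The value of $\sigma$ can be prescribed independently of $r,\nu,A,B$, so $w$ is a higher symmetry. This completes the proof of (c)$\Rightarrow$(b).

The new dependent variable is
\[
T=\Psi_{\xi\eta}/\Psi,\qquad \Psi=(\ell_1/\ell_2)^{1/3}=e^{\mu(s-t)},\quad\mu=i/\sqrt3 .
\]
With $U=A-B$, eqs.(\ref{AB}) give $UU_{\xi\eta}-U_\xi U_\eta=\tilde U(I-\frac13U^3)$. Since $T=\mu U_\eta+\mu^2U\tilde U$ and $\mu^2=-\frac13$, this identity and its mirror image become
\[
T\Psi_{\xi\xi}-T_\xi\Psi_\xi=-\mu I\Psi_\eta,\qquad
T\Psi_{\eta\eta}-T_\eta\Psi_\eta=-\mu\tilde I\Psi_\xi .
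\]
Equating $(\Psi_{\xi\xi})_\eta$ with $(T\Psi)_\xi$, we obtain
\begin{equation}
(\ln T)_{\xi\eta}=T-T^{-2}.
\label{tz}
\end{equation}
The function $T$ is real when the three factors are real, and complex otherwise.

\subsection{Uniqueness}

We return to arbitrary parameters. Let $\rho\,d\xi$ be the form found in case (ii) or (iii), and suppose that $\chi\rho\,d\xi$ is another one, with $\chi$ non-constant. Then $\rho_j=D_\xi^j\rho$ and $\chi_j=(\rho^{-1}D_\xi)^j\chi$ are integrals. Moreover $\chi_1\ne0$, because a function annihilated by both total derivatives is constant.

Define the order of a function as the largest $j$ for which it depends on $v_j$. If $\chi$ has lower order than $\rho$, then $\chi_1$ has the order of $\rho$, because $\rho$ is not an affine function of its highest argument. From the order of $\rho$ onwards, each application of $\rho^{-1}D_\xi$ raises the order by one. The $\chi_j$ are invariant under reparametrization, whereas the $\rho_j$ can be varied freely by reparametrization. Hence there are at least $2k-C$ independent integrals of order at most $k$, with $C$ independent of $k$. The space with coordinates $r,\nu,v_1,\dots,v_k$ has dimension $2k+5$. So the vector fields that annihilate all integrals have rank at most $C+5$ on an open subset of it.

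We now show that this rank is unbounded. In case (iii), $D_\eta$ acts on the variables $A_j=D_\xi^jA$, $B_j=D_\xi^jB$ as $\tilde A\mathcal X+\tilde B\mathcal Y$, where $\mathcal X,\mathcal Y$ are polynomial vector fields. Consider the point at which $A_0=1$ and all the other variables vanish. By eqs.(\ref{AB}), $\mathcal X=-\partial/\partial B_0$ and $\mathcal Y=0$ there. Up to second order terms, $\mathcal YB_0=0$ and $\mathcal YB_j=B_{j-1}$ for $j\geq1$. At this point $(\mathrm{ad}\,\mathcal Y)^j\mathcal X$ therefore has the $B$-component $\pm\partial/\partial B_j$. Being polynomial, any finite number of these fields are independent on a dense set, also in the real form $B=\bar A$.

In case (ii) we use the variables $\kappa_j=(\rho^{-1}D_\xi)^j\kappa$ and write $D_\eta=\Delta\mathcal X+h\mathcal Y$. By eqs.(\ref{quad}), at the origin $\mathcal X=\epsilon\,\partial/\partial\kappa_0$, while $\mathcal Y\kappa_0=0$ and $\mathcal Y\kappa_j=\kappa_{j-1}$ up to second order terms. The same conclusion follows.

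In both cases $\mathcal X,\mathcal Y$ are projections of $D_\eta$ for particular choices of $a$. Their brackets thus lift to fields that annihilate all integrals. This contradiction shows that $\chi$ is constant.

\section{The classification}

We assume that a flow function exists, with a non-vanishing density $\rho(r,\nu,v_1,\dots,v_k)$, and we may take $k\ge3$. The idea is to regard $D_\eta$ as a connection on the jets of curves in $S$. Its holonomy algebra must annihilate $\rho$, and the terms of degrees zero and one in this algebra decide whether it can do so.

\subsection{Holonomy}

Choose an analytic frame $e_1,e_2$ on $S$ with $\omega(e_1,e_2)=1$, dual forms $\theta^1,\theta^2$ and connection matrix $\Gamma$. It identifies the tangent planes with $V=\mathbb R^2$. Collect the variables $v_j$ into the curve
\[
\gamma(\tau)=(X(\tau),Y(\tau))=\sum_{j=1}^kv_j\frac{\tau^j}{j!}\pmod{\tau^{k+1}} .
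\]
By eqs.(\ref{rec}), $D_\eta$ acts on functions of $r,\nu,\gamma$ as a vector field $\D_a$, linear in $a$, with
\begin{equation}
\D_a\nu=a,\quad \D_ar=\nu\times a,\quad
\D_a\gamma'=\big(-\Gamma(a)+R(a,\gamma)\big)\gamma'+O(3).
\label{Da}
\end{equation}
Here $O(3)$ denotes polynomial terms of degree at least three in the $v_j$. If $v_j$ is given the weight $j$, then $\D_a$ preserves weights.

Let $\LL$ consist of the weight-preserving polynomial vector fields $Z$ on $V^k$ of the form
\[
Z\gamma'=\big(M+P(\gamma)\big)\gamma'+O(3),\qquad M\in sl(V),\quad P\in\mathrm{Hom}(V,sl(V)).
\]
This is a finite-dimensional Lie algebra, graded by the amount by which $Z$ raises the degree. Its first two components are $\LL_0=sl(V)$ and $\LL_1=\mathrm{Hom}(V,sl(V))$. Brackets will always be those of vector fields.

Eqs.(\ref{Da}) define an analytic connection over $S$ with values in $\mathbb R^3\oplus\LL$, where $\mathbb R^3$ translates $r$. Its curvature is
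\[
\Omega=[\D_{e_1},\D_{e_2}]-\D_{[e_1,e_2]} .
\]
Fix a point $\nu_0$ over which $\rho$ is defined. Let $\h$ be spanned by the values at $\nu_0$ of $\Omega$ and of its iterated brackets with $\D_{e_1},\D_{e_2}$. Then $\h$ annihilates $\rho$ on the fibre over $\nu_0$.

For an analytic connection this span is the Lie algebra of the restricted holonomy group \cite[Ch.~II, \S10]{kn}. Hence a vector or a line that is invariant under $\h$ in a finite-dimensional module extends to a parallel one near $\nu_0$. The image $\h_0$ of $\h$ in $sl(V)$ is the holonomy algebra of $\nabla$, and its conjugacy class does not depend on $\nu_0$.

For a subalgebra of $\LL$, let $\mathrm{gr}$ denote the graded algebra spanned by the lowest components of its elements. Let $\g$ be $\mathrm{gr}$ of the projection of $\h$ to $\LL$, so that $\g_0=\h_0$. Put $\kk=\h\cap\LL$. Since the translations are central,
\begin{equation}
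[\g,\g]\subset\gr\kk .
\label{derived}
\end{equation}

\subsection{An obstruction valid at all orders}

Consider the vector fields
\[
\begin{array}{ll}
HX=X, & HY=-Y,\\
N_jX=0, & N_jY=X^j,\\
E_\lambda X'=YX'+\lambda XY',\qquad & E_\lambda Y'=-YY' ,
\end{array}
\]
and put $N=N_1$. We also write $H,N$ for the corresponding matrices.

\medskip\noindent
{\bf Lemma.} {\it If a flow function exists, $\gr\kk$ cannot contain all three of $H$, $N$, $E_\lambda$, where $\lambda$ is $0$ or $1$.}

\medskip\noindent
{\it Proof.} Suppose that it does. The field $L=[N,E_\lambda]$ satisfies
\[
LX'=(1+\lambda)XX',\qquad LY'=-(1+\lambda)XY'-2YX' .
\]
Consequently
\[
[L,N_j]=\left(\frac{j(1+\lambda)}2+\frac{j(1+\lambda)+2}{j+1}\right)N_{j+1},
\]
and $\gr\kk$ contains every $N_j$. Moreover $[N_j,E_\lambda]X'=(1+j\lambda)X^jX'$.

At the point $\gamma=(\tau,0)$ the fields $N_1,\dots,N_k$ take the values $(0,\tau^j)$. The first components of $H$ and of $[N_j,E_\lambda]$, $1\le j<k$, are non-zero multiples of $\tau,\tau^2,\dots,\tau^k$. These $2k$ homogeneous fields are therefore independent at this point.

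Each of them is the lowest component of an element of $\kk$. The determinant of those $2k$ elements is a polynomial whose lowest part is non-zero. So $\kk$ spans the tangent space of $V^k$ on a dense set. Hence $\partial\rho/\partial v_j=0$ over $\nu_0$, which contradicts eq.(\ref{euler}). \hfill$\square$

\medskip
We distinguish three cases according to the dimension of $\h_0$.

\subsection{Dimension at most one}

Here there is a parallel trace-free endomorphism $M\ne0$ with $R(e_1,e_2)=\mu M$. By eq.(\ref{gc}), $g(v,v)=-\mu\,\omega(v,Mv)$.

If $\det M=0$, the kernel of $M$ contains a parallel vector field $e\neq0$, and $g(e,\cdot)=0$. Then $e$ is constant in $\mathbb R^3$. So $S$ is a cylinder, which is case (i).

If $\det M\ne0$, the symmetry of $\nabla g$ forces $d\mu=0$, so $\nabla g=0$. Consider the quadratic form on $\mathbb R^3$ that equals $1$ on $\nu$, equals $g$ on $T_\nu S$, and makes $\nu$ orthogonal to $T_\nu S$. By the formula for $\partial_ab$ it is independent of $\nu$, so it coincides with $Q$. This is case (ii), or case (i) if the form is singular.

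\subsection{Dimension two}

We show that this case is impossible. In a suitable frame $\h_0$ is spanned by $H$ and $N$, and
\[
\nabla e_1=\beta e_1+\alpha e_2,\qquad\nabla e_2=-\beta e_2,\qquad d\theta^1=-\beta\wedge\theta^1 .
\]
Put $m=g_{12}$. Eqs.(\ref{gc}) give
\[
g_{22}=0,\quad R(e_1,e_2)=mH-g_{11}N,\quad d\beta=m\,\omega,\quad e_2(m)=0 .
\]
If $m$ vanished identically, $\h_0$ would lie in $\mathbb RN$. We may therefore assume that $m(\nu_0)\ne0$.

The $\LL$-part of $\D_a$ lies in the subalgebra in which $M$ and $P$ take values in $\h_0$. In degree one this subalgebra is spanned by $P=YH,XH,YN,XN$, on which $\mathrm{ad}\,H$ has the eigenvalues $-1,1,1,3$. The first of these elements is $E=E_0$. The other three, together with $N$ and all terms of higher degree, span an ideal. Modulo this ideal and the translations,
\[
\D_a\equiv a-\beta(a)H+m\,\theta^1(a)E,\qquad [H,E]=-E .
\]
The coefficient of $E$ in the curvature form is $d(m\theta^1)+\beta\wedge m\theta^1=dm\wedge\theta^1=0$. Hence
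\[
\Omega\equiv-mH,\qquad[\D_{e_1},\Omega]\equiv-e_1(m)H-m^2E .
\]
Thus the projection of $\h$ to $\LL$ contains elements $Z\equiv H$ and $Z'\equiv E$. The element $[Z,Z']-2Z'$ has no component of degree zero and is congruent to $-3E$. Since $\g_1$ is invariant under $\mathrm{ad}\,H$, it contains $E$. By eq.(\ref{derived}), both $N$ and $E$ belong to $\gr\kk$.

By the Lemma, $H\notin\gr\kk$, so the coefficient of $H$ vanishes on $\kk$. On $\h$ this coefficient is then a linear function of the translation part. In the abelian quotient $\mathbb R^3\oplus\mathbb RH$ the curvature is $2e_1\times e_2-mH$, and its iterated brackets are its derivatives. By analyticity there is a constant vector $C$ with $m=\det(C,e_1,e_2)$ identically.

Write $C=m\nu+b$ with $b$ tangent to $S$. The condition $\partial_aC=0$ gives
\[
g(a,b)=a(m),\qquad\nabla_ab=-ma .
\]
With $a=e_2$, the first relation shows that $b$ is a multiple of $e_2$. Then $\nabla_{e_1}b$ is also a multiple of $e_2$, which contradicts the second relation.

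\subsection{Dimension three}

Now $\h_0=sl(V)$, and $\g_1$ is a submodule of $\LL_1$. The latter is the sum of two irreducible modules. One has dimension four, consists of the $P$ for which $P(v)v'$ is symmetric in $v,v'$, and contains $E_1$. The other has dimension two and is the kernel of the map that sends $P$ to the cubic form $\omega(v,P(v)v)$.

If $\g_1$ contained the first summand, eq.(\ref{derived}) would give $H,N,E_1\in\gr\kk$, contrary to the Lemma. Hence $\omega(v,P(v)v)=0$ for all $P\in\g_1$.

Let $W$ be spanned by $\omega(v_1,v_2)$ and the cubic forms in $v_1$. It is an $\LL$-module, since $Z\,\omega(v_1,v_2)=\omega(v_1,P(v_1)v_1)$. The elements of $\h$ with $M=0$ act trivially on it, so $\h$ acts through $sl(V)$. By complete reducibility there is an invariant element $\omega(v_1,v_2)+J(v_1)$, and it extends to an integral. \emph{A flow function of arbitrary order thus implies an integral of order two.}

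From now on we regard $J$, $g$ and $c=\nabla g$ as polynomials in $v=(X,Y)$, and we put $\{J,g\}=J_Xg_Y-J_Yg_X$. By eqs.(\ref{curv}) and (\ref{gc}),
\begin{equation}
\nabla_1J=Yg,\quad\nabla_2J=-Xg,\qquad
\nabla_1g=\tfrac13c_X,\quad\nabla_2g=\tfrac13c_Y .
\label{J}
\end{equation}
Since $R(e_1,e_2)v=\frac12(g_Y,-g_X)$, the Ricci identity reads $[\nabla_1,\nabla_2]=-\frac12\{\,\cdot\,,g\}$. Applied to $J$ it gives
\begin{equation}
c=\tfrac12\{J,g\}.
\label{c}
\end{equation}
Applied to $g$ it gives $\nabla_1c_Y=\nabla_2c_X$. By eqs.(\ref{J}) and (\ref{c}),
\[
2\nabla_1c=-gg_X+\tfrac13\{J,c_X\},\qquad 2\nabla_2c=-gg_Y+\tfrac13\{J,c_Y\},
\]
so this condition becomes
\begin{equation}
J_{XX}c_{YY}-2J_{XY}c_{XY}+J_{YY}c_{XX}=0 .
\label{apolar}
\end{equation}

We restrict to an open set on which $g\ne0$ and the multiplicities of the roots of $J$ are constant. By eqs.(\ref{J}), $J\neq0$ there.

Suppose first that $J$ has a multiple root. If $J=\lambda X^3$ in a suitable frame, then $\nabla_1J=Yg$ is divisible by $X^2$. If $J=\lambda X^2Y$, eqs.(\ref{c}) and (\ref{apolar}) reduce to $g_{12}X^2+g_{22}XY=0$. In both cases $g=g_{11}X^2$ and $c$ is a multiple of $X^3$. The kernel of $g$ is then a parallel line field, contrary to $\h_0=sl(V)$.

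Hence $J=\lambda(X^3+Y^3)$ in a suitable unimodular frame, which may be complex. Eqs.(\ref{c}) and (\ref{apolar}) now reduce to $g_{22}Y^2-g_{11}X^2=0$. Thus
\[
g=2\mu XY,\qquad c=3\lambda\mu(X^3-Y^3),\qquad\mu\neq0 .
\]
Comparing coefficients in the first two of eqs.(\ref{J}), we get
\[
d\lambda=0,\quad\Gamma^1_1=0,\quad\Gamma^1_2=m\theta^2,\quad\Gamma^2_1=-m\theta^1,
\qquad m=\frac{2\mu}{3\lambda}.
\]
The last two give $d\mu=0$ and $m=3\lambda/2$, so $\mu=m^2$.

Since $\nabla$ is torsion-free, $\theta^1$ and $\theta^2$ are closed. In the coordinates defined by $ds=m\theta^1$, $dt=-m\theta^2$, the equations of $S$ are
\[
\nu_{ss}=\nu_t,\qquad\nu_{tt}=\nu_s,\qquad\nu_{st}=\nu .
\]
The scalar solutions of this system form a three-dimensional space. The components of $\nu$ are one basis of it, and the exponentials in eq.(\ref{st}) are another. So there are independent linear forms with $\ell_1\ell_2\ell_3=1$ on $S$, that is, $K^{3/2}=\ell_1\ell_2\ell_3$. This cubic is real, so its factors can be taken real except possibly for a conjugate pair. We have reached case (iii).

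In every case the form of $K$ extends to the whole domain by analyticity. The theorem is proved.

\section{Remarks}

Case (i) is the class with intermediate integrals found by Martin \cite{martin} and Ludford \cite{ludford}. Khabirov \cite{khabirov} classified the contact symmetries of Martin's equation and gave linearizations when their group is infinite. Case (ii) is affinely equivalent to the equation of surfaces of constant curvature in Euclidean or Minkowski space. Case (iii) contains Gaffet's gas flow $K=(pq)^{2/3}$, whose relation to the Tzitzeica equation is known \cite{gaffet,sr}.

Invariants of characteristics in gas dynamics were studied by Kaptsov \cite{kaptsov}, and by Aksenov and Druzhkov \cite{ad} up to the second order for polytropic flow. We know of no earlier classification for eq.(\ref{ma}) without a bound on the order. The theorem is the counterpart of the result of Zhiber and Shabat \cite{zs} for $\phi_{\xi\eta}=F(\phi)$. The passage from the leading coefficient of a symmetry to an integral is standard in that theory. The algebra generated by the fields $\D_a$ is a version of the characteristic Lie algebra of \cite{lss}.

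The uniqueness of the two flow functions for $K=1+p^2+q^2$ was stated without proof in \cite{fn}, and Section 3.4 establishes it. If a non-constant differential function is constant along a family of characteristics, then all functions of it are flow functions. Such Riemann invariants therefore exist, at any order, only in case (i). In particular, no other equation (\ref{ma}) is integrable by the method of Darboux.

Eq.(\ref{selfadj}) is self-adjoint, so the characteristic of every conservation law is a symmetry \cite[Ch.~5]{olver}. For $K$ outside the list, all conservation laws thus have characteristics that depend on $x,y,u,p,q$ only.

As an example, take a polytropic gas with $p=\Sigma(q)\varrho^{\gamma}$, where $\varrho$ is the density and $\gamma>1$ now denotes the adiabatic exponent. Then $K$ is proportional to $p^{(\gamma+1)/2\gamma}\Sigma^{-1/2\gamma}$. Comparison with the list shows that a higher symmetry exists precisely when
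\[
\Sigma=(c_1q+c_0)^{1-3\gamma},\qquad\text{or}\qquad\gamma=3,\quad\Sigma=(c_2q^2+c_1q+c_0)^{-4}.
\]

\section{Conclusion}

The Monge-Amp\`ere equation (\ref{ma}) admits a generalized flow function, or a higher symmetry, exactly when its conormal surface $S$ is a cylinder, a central quadric or the cubic $\ell_1\ell_2\ell_3=1$. The correspondence of Ferapontov and Nutku is the case of the sphere. Allowing derivatives of higher order produces no equations beyond these three families.

\end{document}
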